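\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Rigidity of quasi-Einstein four-manifolds]{A short proof of the rigidity of compact quasi-Einstein four-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Costa, Ribeiro Jr and Zhou: up to scaling, the only simply connected compact $4$-dimensional $m$-quasi-Einstein manifolds with boundary, $m>1$ and constant scalar curvature are $\Sp^4_+$, $I\times\Sp^3$ and $\Sp^2_+\times\Sp^2$. In the main case, the Bochner formula for the Ricci tensor reduces to a first-order equation for a single nonnegative function. Evaluating this equation at a maximum point shows that the Ricci tensor is parallel. The proof is self-contained and also covers $0<m<1$.
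\end{abstract}

\keywords{quasi-Einstein manifolds; constant scalar curvature; Bochner formula; rigidity}
\subjclass[2020]{Primary 53C24, 53C25.}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a compact connected Riemannian manifold with nonempty boundary, and let $0<m<\infty$. We call $(M^n,g,u,\lambda)$ a \emph{compact $m$-quasi-Einstein manifold with boundary} when the smooth function $u$ and the constant $\lambda$ satisfy
\begin{equation}\label{qE}
\nabla^2u=\frac um\,(Ric-\lambda g),\qquad u>0\ \text{ in } int(M),\qquad u=0\ \text{ on }\partial M.
\end{equation}
For integer $m$, this equation describes the bases of warped product Einstein metrics with $m$-dimensional fiber. It is related to static spaces when $m=1$, and its formal limit as $m\to\infty$ is the gradient Ricci soliton equation; see \cite{Besse,CSW,HPW1}.

The basic examples with constant scalar curvature are the products
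\[
\Sp^{n-k}_+\times N^k,\qquad \lambda=m+n-k-1,
\]
where $\Sp_+^{n-k}$ is a unit hemisphere, $u$ is its height function, and $N$ is closed with $Ric_N=\lambda g_N$. Here $N$ is a point if $k=0$, and $\Sp^1_+$ is the interval $I=[0,\pi]$.

It is natural to ask whether there are other simply connected examples when $m>1$. He, Petersen and Wylie \cite{HPW2} proved rigidity in dimension three. Costa, Ribeiro Jr and Zhou \cite{CRZ} settled dimension four, adapting the work of Cheng and Zhou \cite{CZ} on shrinking Ricci solitons. One case in dimension five was then studied by Z.~Cao \cite{Cao}. More recently, Hor\'acio \cite{H2} obtained rigidity in any dimension when the maximum set of $u$ has dimension two or three, which gives a second proof in dimension four.

Our purpose is to give a simpler proof of the classification in \cite{CRZ}. We keep the numbering of the statements in that paper, and we replace its hypothesis $m>1$ by $m\neq1$. The first statement lists the possible values of the scalar curvature; it includes \cite[Proposition 5]{CRZ}.

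\begin{theorem}\label{thm1}
If a compact $m$-quasi-Einstein manifold with boundary $(M^n,g,u,\lambda)$, $m\neq1$, has constant scalar curvature $R$, then $\lambda>0$ and
\begin{equation}\label{values}
R=\Big(n-\frac{m(n-k)}{m+n-k-1}\Big)\lambda
\end{equation}
for an integer $k$ with $0\leq k\leq n-1$ and $k\neq1$.
\end{theorem}

Since $m\neq 1$, different integers $k$ give different values of $R/\lambda$. The cases $k=0$ and $k=n-1$ are as follows.

\begin{theorem}\label{thm2}
Let $(M^n,g,u,\lambda)$, $m\neq1$, be a simply connected compact $m$-quasi-Einstein manifold with boundary.
\begin{itemize}
\item[(i)] If $R\equiv\frac{n(n-1)}{m+n-1}\lambda$, then $M$ is a round hemisphere.
\item[(ii)] $R\equiv(n-1)\lambda$ if and only if $M$ is the Riemannian product of an interval and a closed manifold $N$ with $Ric_N=\lambda g_N$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
For $m\neq 1$, a simply connected compact $m$-quasi-Einstein $3$-manifold with boundary has constant scalar curvature if and only if it is homothetic to $\Sp^3_+$ or to $I\times\Sp^2$.
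\end{corollary}

In dimension four there remains the value $k=2$. This case is the main theorem of \cite{CRZ}.

\begin{theorem}\label{thm3}
For $m\neq1$, a simply connected compact $m$-quasi-Einstein manifold with boundary $(M^4,g,u,\lambda)$ satisfies $R\equiv\frac{2(m+2)}{m+1}\lambda$ if and only if it is homothetic to the Riemannian product $\Sp^2_+\times\Sp^2$ whose factors have curvatures $1$ and $m+1$, respectively.
\end{theorem}

\begin{corollary}\label{cor2}
For $m\neq1$, a simply connected compact $m$-quasi-Einstein $4$-manifold with boundary has constant scalar curvature if and only if it is homothetic to one of the basic examples
\[
\Sp^4_+,\qquad I\times\Sp^3,\qquad \Sp^2_+\times\Sp^2.
\]
\end{corollary}

Let us describe the proof of Theorem \ref{thm3}. Normalize so that $\lambda=m+1$ and $\max u=1$, and put $A=\frac1m(Ric-g)$. The function $h=\frac13(\tr A^3-2)$ is nonnegative for algebraic reasons. We show that the Bochner formula for $A$ can be written, wherever $\nabla u\neq0$, as
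\begin{equation}\label{key}
|\nabla u|^3\Big(\frac14|\nabla A|^2+3\lambda h\Big)=-u\,\big\langle\nabla u,\nabla(|\nabla u|\,h)\big\rangle .
\end{equation}
At a positive maximum of $|\nabla u|\,h$ the left-hand side would be positive. The right-hand side would vanish, whether the point is in the interior or on the boundary. Hence $h=0$, and then \eqref{key} itself gives $\nabla A=0$.

The proof in \cite{CRZ} instead computes the Laplacian of $\tr A^3$, derives a second-order differential inequality for $|\nabla u|^2h$, integrates it, and finishes with a rigidity theorem from \cite{HPW2}. The proof in \cite{H2} applies the Laplacian to the Bochner formula to show that the maximum set of $u$ is totally geodesic. It then adapts an argument of \cite{LLOQWZ} based on Taylor expansions and analyticity. None of these steps is needed here, nor is the theory of isoparametric functions. On the other hand, \eqref{key} is special to dimension four, and we do not recover the higher-dimensional results of \cite{H2}.

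The ingredients of \eqref{key} come from earlier work. The function $h$ is due to Cheng and Zhou \cite{CZ}. The Bochner formula, and an expression for its curvature term obtained from the Gauss equation, both occur in \cite[Section 5]{CRZ}, as intermediate steps toward the second-order inequality. The argument closest to ours is that of Wang and Wu \cite{WW} for four-dimensional shrinking solitons; see also \cite{OQW}. They combine the Bochner formula with the soliton versions of \eqref{radial} and \eqref{opposite} below. After a blow-up analysis and the classification of three-dimensional $\kappa$-solutions, this yields an estimate for $|\nabla Ric|^2$ near infinity, which they integrate over level sets. A monotonicity formula for level set averages of a similar cubic quantity, on five-dimensional solitons, appears in \cite{H1}. What we add is the observation that these ingredients give the exact pointwise identity \eqref{key}, and that this identity alone forces the Ricci tensor to be parallel.

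The article is arranged as follows. Section \ref{sec2} fixes the notation and derives the structure equations. Section \ref{sec3} contains the Bochner formula and a splitting lemma. Theorem \ref{thm1}, Theorem \ref{thm2} and Corollary \ref{cor1} are proved in Section \ref{sec4}, and Theorem \ref{thm3} and Corollary \ref{cor2} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

This section lists the classical facts we use and the first consequences of \eqref{qE}.

\subsection{Background}
Symmetric $2$-tensors are identified with self-adjoint endomorphisms, so that $g$ is the identity. In an orthonormal frame we write $u_i=\nabla_iu$, and $K_{ij}=R_{ijij}$ (no sum) for the sectional curvatures, with $K_{ii}=0$. With summation over repeated indices, $R_{jq}=R_{ijiq}$, and the Ricci and contracted Bianchi identities read
\[
\nabla_i\nabla_j\omega_p-\nabla_j\nabla_i\omega_p=R_{ijpq}\omega_q,\qquad
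\nabla_iR_{ijpq}=\nabla_pR_{jq}-\nabla_qR_{jp},\qquad \dv Ric=\tfrac12\nabla R.
\]
Apart from these, we use only three classical results.
\begin{itemize}
\item (de Rham \cite{dR}) If the tangent bundle of a complete simply connected manifold is the orthogonal sum of two parallel distributions, then the manifold is a Riemannian product whose factors are tangent to them.
\item (Obata \cite{Obata}) If a complete connected manifold of dimension at least two carries a nonconstant function with $\nabla^2u=-ug$, then it is the unit sphere, and $u$ is the restriction of a linear function.
\item (Killing--Hopf) A complete simply connected manifold of constant positive curvature is a round sphere. This applies when $Ric=\lambda g$ for a constant $\lambda>0$ and the dimension is two or three.
\end{itemize}

\subsection{Quasi-Einstein Manifolds}
From now on, $(M^n,g,u,\lambda)$ is a compact $m$-quasi-Einstein manifold with boundary, $m\neq1$, and $R$ is constant. We write $\Omega=\{\nabla u\neq0\}$; this set is nonempty because $u$ is not constant. The identities in the next lemma are known from \cite{CSW,HPW2}, and we include their proof.

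\begin{lemma}\label{lem1}
After multiplying $g$ and $u$ by positive constants, there is an integer $0\leq k\leq n-1$ such that $\rho=n-k-1$ and $A=\frac1m(Ric-\rho g)$ satisfy
\begin{gather}
\lambda=m+\rho,\qquad \nabla^2u=u(A-g),\qquad |\nabla u|^2=1-u^2,\label{s1}\\
\dv A=0,\qquad A\nabla u=0,\qquad (\nabla_XA)\nabla u=u(A-A^2)X,\label{s2}\\
\tr A=|A|^2=k.\label{s3}
\end{gather}
Moreover, $A$ is an orthogonal projection of rank $k$ at each maximum point of $u$, and $\Omega$ is dense in $M$.
\end{lemma}

\begin{proof}
The trace of \eqref{qE} is $m\Delta u=(R-n\lambda)u$. Since $\dv\nabla^2u=\nabla\Delta u+Ric(\nabla u)$ and $\dv Ric=0$, the divergence of \eqref{qE} is
\[
(R-n\lambda)\nabla u+m\,Ric(\nabla u)=Ric(\nabla u)-\lambda\nabla u.
\]
Thus $Ric(\nabla u)=\rho\nabla u$, where for the moment $\rho$ is defined by
\begin{equation}\label{rho}
(m-1)\rho=(n-1)\lambda-R.
\end{equation}
With $\alpha=(\lambda-\rho)/m$, equation \eqref{qE} gives $\nabla^2u(\nabla u)=-\alpha u\nabla u$, so $|\nabla u|^2+\alpha u^2$ is constant. The maximum of $u$ is attained in the interior, whence $|\nabla u|^2=\alpha(u_{\max}^2-u^2)$ and $\alpha>0$. Replacing $g$ by $\alpha g$ and $u$ by $u/u_{\max}$, we may assume that $\alpha=u_{\max}=1$. This proves \eqref{s1} and the first two identities in \eqref{s2}. The third is the covariant derivative of $A\nabla u=0$.

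Tracing that third identity gives $u(\tr A-|A|^2)=\langle\dv A,\nabla u\rangle=0$. So \eqref{s3} holds with the constant $k=(R-n\rho)/m$. At a maximum point of $u$ the same identity reads $A=A^2$. Hence $k$ is the rank of a projection, and so a nonnegative integer. On $\Omega$ the endomorphism $g-A$ fixes $\nabla u$, and therefore $n-k=|g-A|^2\geq1$.

Substituting $\lambda=m+\rho$ and $R=n\rho+mk$ into \eqref{rho} gives $\rho=n-k-1$. Finally, $\Delta u=k-n\neq0$ on $M\setminus\Omega=\{u=1\}$, so this set has empty interior.
\end{proof}

We keep this normalization for the rest of the article, and record two consequences of \eqref{s1}. First, the Ricci identity for $\omega=du$ becomes
\begin{equation}\label{codazzi}
u(\nabla_iA_{jp}-\nabla_jA_{ip})=R_{ijpq}u_q+u_i(g_{jp}-A_{jp})-u_j(g_{ip}-A_{ip}).
\end{equation}
Second, the function $t=\arcsin u$ is smooth on $\Omega\supset\partial M$, where
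\begin{equation}\label{hesst}
|\nabla t|=1,\qquad \nabla^2t=-\tan t\,(g-A-dt^2).
\end{equation}

\section{Key Lemmas}\label{sec3}

Both lemmas in this section hold in every dimension. The first is the Bochner formula for $A$; compare \cite[Section 5]{CRZ} and \cite[Lemma 2.2]{H2}.

\begin{lemma}\label{lem2}
In an orthonormal basis with $Ae_i=a_ie_i$, we have
\begin{equation}\label{bochner}
|\nabla A|^2=4\sum_{i<j}K_{ij}a_ia_j-2k\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=R_{ijpq}A_{ip}A_{jq}=2\sum_{i<j}K_{ij}a_ia_j$ and $D=\tr(A^2-A^3)$. Because $|A|^2$ is constant,
\[
A_{jp}\nabla_iA_{jp}=0,\qquad A_{jp}\Delta A_{jp}=-|\nabla A|^2.
\]
By \eqref{s2} and the Ricci identity,
\[
A_{jp}u_i\nabla_jA_{ip}=uD,\qquad A_{jp}\nabla_i\nabla_jA_{ip}=\langle Ric,A^2\rangle-Q.
\]
Now apply $\nabla_i$ to \eqref{codazzi} and contract with $A_{jp}$. The left-hand side gives
\[
u\big(-D-|\nabla A|^2-\langle Ric,A^2\rangle+Q\big).
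\]
Since $\nabla_iR_{ijpq}=m(\nabla_pA_{jq}-\nabla_qA_{jp})$ and $\nabla^2u=u(A-g)$, the three terms on the right-hand side give, in order,
\[
u\big(mD-Q+\langle Ric,A\rangle\big),\qquad \Delta u\,\tr(A-A^2)=0,\qquad u\tr\big(A(g-A)^2\big)=-uD.
\]
Dividing by $u$ and using $Ric=\rho g+mA$, we find
\[
|\nabla A|^2=2Q-mD-\langle Ric,A+A^2\rangle=2Q-2(m+\rho)k
\]
in the interior, and hence on $M$ by continuity.
\end{proof}

The second lemma identifies $M$ once $A$ is known to be parallel. We pass to the double of $M$ so that the theorems of de Rham and Obata apply.

\begin{lemma}\label{lem3}
If $M$ is simply connected and $\nabla A=0$, then $M$ is isometric to $\Sp^{n-k}_+\times N^k$, where $N$ is closed, simply connected and satisfies $Ric_N=\lambda g_N$. If $k=2$ or $k=3$, then $N$ is a round sphere.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1}, the parallel tensor $A$ is a projection of rank $k$ at one point, hence everywhere. The flow of $\nabla t$ identifies a neighborhood of $\partial M$ with $[0,\varepsilon)\times\partial M$. There, $A$ and $B=g-A-dt^2$ annihilate $\nabla t$, and $AB=BA=0$. So \eqref{hesst} gives
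\[
\mathcal L_{\nabla t}A=\nabla_{\nabla t}A-\tan t\,(AB+BA)=0,\qquad \mathcal L_{\nabla t}B=\mathcal L_{\nabla t}\,g=-2\tan t\,B.
\]
Consequently, for fixed tensors $A_0$ and $B_0$ on $\partial M$,
\[
g=dt^2+\cos^2t\,B_0+A_0,\qquad A=A_0,\qquad u=\sin t.
\]
Thus the even extensions of $g$ and $A$, and the odd extension of $u$, are smooth on the double $\widehat M$ of $M$. They still satisfy \eqref{s1}, \eqref{s2} and $\nabla A=0$, and $M=\{u\geq0\}\subset\widehat M$.

By de Rham's theorem, the universal cover of the closed manifold $\widehat M$ is a product $E^{n-k}\times N^k$ with $TE=\ker A$ and $TN=\operatorname{im}A$. In particular, $Ric_N=(\rho+m)g_N=\lambda g_N$. Since $A\nabla u=0$, the lift of $u$ is a function on $E$, and it satisfies $\nabla^2u=-ug_E$. If $n-k\geq2$, then $E$ is the unit sphere and $u$ is a height function, by Obata's theorem. If $n-k=1$, then $E=\mathbb R$ and $u$ is a translate of the sine function.

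In both cases, each component of the preimage $\{u\geq0\}$ of $M$ is isometric to $\Sp^{n-k}_+\times N$. Such a component covers the simply connected manifold $M$, so it is isometric to $M$; in particular, $N$ is compact. The last assertion follows from the Killing--Hopf theorem.
\end{proof}

\section{The Proof of Theorem \ref{thm1}, Theorem \ref{thm2} and Corollary \ref{cor1}}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}
Lemma \ref{lem1} gives $\lambda=m+n-k-1>0$ and $R=n\rho+mk=n\lambda-m(n-k)$. This proves \eqref{values}, which is invariant under scaling. Suppose that $k=1$. At a maximum point of $u$ the tensor $A$ has rank one, so \eqref{bochner} reads $|\nabla A|^2=-2\lambda<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}
In case (i) we have $k=0$. Then $A=0$ by \eqref{s3}, and Lemma \ref{lem3} applies.

If $R\equiv(n-1)\lambda$, then $k=n-1$ and $|g-A|^2=1$. On $\Omega$ the endomorphism $g-A$ fixes $\nabla t$, so its other eigenvalues vanish and $g-A=dt^2$. By \eqref{hesst}, $\nabla^2t=0$. Hence $\nabla A=0$ on the dense set $\Omega$, and so on $M$, and Lemma \ref{lem3} applies again. The converse in (ii) is immediate.
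\end{proof}

\subsection{Proof of Corollary \ref{cor1}}
\begin{proof}
If $R$ is constant, then $k\in\{0,2\}$ by Theorem \ref{thm1}. Theorem \ref{thm2} and the Killing--Hopf theorem give $\Sp^3_+$ and $I\times\Sp^2$, respectively. Conversely, both spaces have constant scalar curvature.
\end{proof}

\section{The Proof of Theorem \ref{thm3} and Corollary \ref{cor2}}\label{sec5}

We first rewrite the Bochner formula in the case $n=4$, $k=2$, for which $\rho=1$ and $\lambda=m+1$. The summation convention is not used in this section.

\begin{proposition}\label{prop}
Let $n=4$ and $k=2$, and set $h=\frac13(\tr A^3-2)$ and $w=|\nabla u|$. Then on $\Omega$ we have $h\geq0$ and
\begin{equation}\label{main}
w^3\Big(\frac14|\nabla A|^2+3\lambda h\Big)=-u\,\langle\nabla u,\nabla(wh)\rangle.
\end{equation}
\end{proposition}

\begin{proof}
At a point of $\Omega$, choose an orthonormal eigenbasis of $A$ with $e_1=\nabla u/w$, so that $a_1=0$. Let $(i,j,l)$ denote a cyclic permutation of $(2,3,4)$, and let $\sum$ denote the sum over these three permutations. By \eqref{s3},
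\begin{equation}\label{alg}
\sum a_i=2,\qquad \sum a_ja_l=1,\qquad a_ja_l=1-a_i(2-a_i)=(1-a_i)^2.
\end{equation}
Hence $a_2a_3a_4=a_i(1-a_i)^2$ for each $i$, and summing shows that $a_2a_3a_4=h$. Since some $a_i$ is positive, $h\geq0$.

Write $\dot A=\nabla_{\nabla u}A$. By \eqref{s2}, we have $\dot A_{11}=0$ and $w\nabla_iA_{1i}=ua_i(1-a_i)$. So the $(1,i,i)$ component of \eqref{codazzi}, multiplied by $w$, is
\begin{equation}\label{radial}
w^2K_{1i}=w^2(1-a_i)+u^2a_i(1-a_i)-u\dot A_{ii}.
\end{equation}
Expanding each Ricci curvature as a sum of three sectional curvatures gives
\begin{equation}\label{opposite}
K_{jl}-K_{1i}=\frac12\big(R_{jj}+R_{ll}-R_{11}-R_{ii}\big)=m(1-a_i).
\end{equation}
Therefore
\[
w^2K_{jl}=\lambda w^2(1-a_i)+u^2a_i(1-a_i)-u\dot A_{ii}.
\]
We multiply this by $a_ja_l$ and sum. By \eqref{alg},
\[
\sum(1-a_i)a_ja_l=1-3h,\qquad \sum a_i(1-a_i)a_ja_l=h.
\]
Also, since $\dot A_{11}=0$ and both $\tr A$ and $\tr A^2$ are constant,
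\[
\sum a_ja_l\dot A_{ii}=\tr\big((g-A)^2\dot A\big)=\tr(A^2\dot A)=\langle\nabla u,\nabla h\rangle.
\]
Thus
\[
w^2\sum K_{jl}a_ja_l=\lambda w^2(1-3h)+u^2h-u\langle\nabla u,\nabla h\rangle.
\]
On the other hand, Lemma \ref{lem2} says that $\sum K_{jl}a_ja_l=\frac14|\nabla A|^2+\lambda$. It follows that
\[
w^2\Big(\frac14|\nabla A|^2+3\lambda h\Big)=u^2h-u\langle\nabla u,\nabla h\rangle.
\]
Finally, $w^2=1-u^2$ gives $\langle\nabla u,\nabla w\rangle=-uw$, so multiplying by $w$ yields \eqref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}
Assume that $R\equiv\frac{2(m+2)}{m+1}\lambda$, that is, $k=2$. The function $wh$ is continuous and nonnegative on the compact manifold $M$, and it vanishes outside $\Omega$. Suppose that its maximum is positive, and let $x\in\Omega$ be a point where it is attained. Then the left-hand side of \eqref{main} is positive at $x$. The right-hand side is zero, because $\nabla(wh)(x)=0$ if $x$ is an interior point, and $u(x)=0$ if $x\in\partial M$. This contradiction shows that $wh\equiv0$.

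Now \eqref{main} gives $\nabla A=0$ on the dense set $\Omega$, and hence on $M$. By Lemma \ref{lem3}, $M$ is the product of the unit hemisphere $\Sp^2_+$ and the $2$-sphere of curvature $\lambda=m+1$.

Conversely, if $M$ is homothetic to $\Sp^2_+\times\Sp^2$, then $R$ is constant, and $k\in\{0,2,3\}$ by Theorem \ref{thm1}. If $k=0$ or $k=3$, Theorem \ref{thm2} shows that $\partial M$ is a $3$-sphere or is disconnected. Since $\partial M=\Sp^1\times\Sp^2$, we conclude that $k=2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor2}}
\begin{proof}
If $R$ is constant, then $k\in\{0,2,3\}$ by Theorem \ref{thm1}. For $k=0$ and $k=3$, Theorem \ref{thm2} and the Killing--Hopf theorem give $\Sp^4_+$ and $I\times\Sp^3$. For $k=2$, Theorem \ref{thm3} gives $\Sp^2_+\times\Sp^2$. Conversely, all three spaces have constant scalar curvature.
\end{proof}

\end{document}
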